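# $H\mathbb Z/4$ is not the Thom spectrum of a loop map, and the classification of $\mathbb E_n$-Thom spectra among the $H\mathbb Z/p^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji proved that $H\mathbb Z/4$ is not an $\mathbb E_2$-Thom spectrum over the $2$-local or $2$-complete sphere. We prove that it is not an $\mathbb E_1$-Thom spectrum. It is not even the Thom spectrum of an $A_5$-map, although it is the Thom spectrum of an $A_3$-map. We also determine all $(p,k,n)$ for which $H\mathbb Z/p^k$ is an $\mathbb E_n$-Thom spectrum, and show that $H\mathbb Z$ is not an $\mathbb E_3$-Thom spectrum.

## 1. Introduction

Let $R$ be $\mathbb S_{(p)}$ or $\mathbb S_p^\wedge$, and let $\mathbb Z_p$ denote the $p$-adic integers. Call a spectrum an *$\mathbb E_n$-Thom spectrum over $R$* if it is equivalent, merely as a spectrum, to the Thom spectrum $Mf$ of an $\mathbb E_n$-map $f\colon X\to \operatorname{Pic}(R)$. Define *$A_n$-Thom spectra* in the same way, using Stasheff's $A_n$-spaces and $A_n$-maps. Recall that $\mathbb E_1=A_\infty$.

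### Previously known results

* $H\mathbb F_p$ and $H\pi_0R$ are $\mathbb E_2$-Thom spectra, on $\Omega^2S^3$ and $\Omega^2(S^3\langle3\rangle)$ respectively. This is due to Mahowald, Hopkins and Cohen–May–Taylor; see [Ma, CMT, Bl, AB].
* $H\mathbb Z/p^k$ is an $\mathbb E_2$-Thom spectrum if $p^k\ne4$ (Kitchloo [Ki]).
* $H\mathbb Z/4$ is not an $\mathbb E_2$-Thom spectrum (Ji [Ji]).
* Mahowald's map $\Omega^2S^3\to BO$ is a triple loop map (Hopkins; see [HW, §1]). So $H\mathbb F_2$ is an $\mathbb E_3$-Thom spectrum. Passing to the universal cover, so is $H\mathbb Z_{(2)}$.
* For odd $p$, $H\mathbb F_p$ is not an $\mathbb E_3$-Thom spectrum (Hahn–Wilson [HW, Theorem C]).

### New results

**Theorem A.** *Let $p=2$, let $X$ be connected, and let $f\colon X\to BGL_1R$ be an $\mathbb E_1$-map with $\pi_0Mf\cong\mathbb Z/4$. Then $\pi_iMf\neq0$ for some $1\le i\le 8$. In particular, $H\mathbb Z/4$ is not an $\mathbb E_1$-Thom spectrum over $\mathbb S_{(2)}$ or $\mathbb S_2^\wedge$.*

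This implies Ji's theorem, and the proof does not use it. Ji also asked about a Thom spectrum approach to $\operatorname{THH}(\mathbb Z/4)$. Theorem A shows that the formula of [BCS] for Thom spectra of loop maps cannot be applied to $H\mathbb Z/4$ over these spheres.

**Theorem B.** *Over $\mathbb S_{(2)}$ or $\mathbb S_2^\wedge$, the spectrum $H\mathbb Z/4$ is an $A_3$-Thom spectrum but not an $A_5$-Thom spectrum.*

We do not decide the $A_4$ case. For the operads $\mathbb E_n$ we obtain a complete answer.

**Theorem C.** *Let $\Lambda$ be a nonzero quotient ring of $\pi_0R$. Then $H\Lambda$ is an $\mathbb E_n$-Thom spectrum over $R$ if and only if $n\le n(\Lambda)$, where*
$$
n(\Lambda)=\begin{cases}0&\text{if }\Lambda=\mathbb Z/4,\\ 3&\text{if }p=2\text{ and }\Lambda=\mathbb F_2\text{ or }\Lambda=\pi_0R,\\ 2&\text{otherwise.}\end{cases}
$$

Besides $\mathbb Z/4$, the new cases are the upper bounds for all other $\mathbb Z/p^k$ with $k\ge2$, and for $\mathbb Z_{(p)}$ and $\mathbb Z_p$. In particular, Hopkins's extra delooping has no analogue for $\mathbb Z/8,\mathbb Z/16,\dots$.

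The spectrum $H\mathbb Z$ is an $\mathbb E_2$-Thom spectrum over $\mathbb S$ [Bl, AB]. Base change to $\mathbb S_3^\wedge$ and Theorem C show that this is optimal.

**Corollary D.** *$H\mathbb Z$ is not an $\mathbb E_3$-Thom spectrum over $\mathbb S$.*

The idea of using Rezk's logarithm to obstruct Thom structures is taken from Hahn–Wilson. For Theorem A we combine it with Adams's integrality theorem for the Chern character. For Theorem C we combine it with the structure theory of Noetherian loop spaces. The analogous $A_n$ question for Moore spectra was studied in [Bh, BK].

## 2. Preliminaries

### 2.1. Reductions

Base change to $\mathbb S_p^\wedge$ tensors homotopy groups with $\mathbb Z_p$. It therefore suffices to prove existence over $\mathbb S_{(p)}$ and non-existence over $\mathbb S_p^\wedge$. Except in §4.2, we take $R=\mathbb S_p^\wedge$.

Suppose that $f$ is at least an $A_2$-map and $Mf\simeq H\Lambda$. The spectrum $Mf$ is the sum of the Thom spectra of the components of $X$. The unit component contributes a nonzero summand, because the unit of $Mf$ factors through it. Since $H\Lambda$ is indecomposable, we may assume that $X$ is connected and that $f$ lands in $BGL_1R$.

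### 2.2. Thom spectra and bar constructions

Write $\Lambda[X]=H\Lambda\otimes\Sigma^\infty_+X$, and let $X$ be connected. We use the following standard facts; see [ABGHR, AB] for the first two.

**(T1)** $Mf$ is connective, and $\pi_0Mf=\mathbb Z_p/(u-1: u\in f_*\pi_1X)$. An $m$-connected map over $BGL_1R$ induces an $m$-connected map of Thom spectra. External sums of maps give tensor products over $R$. The Thom spectrum of $u\colon S^1\to BGL_1R$ is $R/(u-1)$.

**(T2)** If $f$ is an $\mathbb E_n$-map and $f_*\pi_1X\subset1+p^r\mathbb Z_p$, there is a Thom equivalence
$$H\mathbb Z/p^r\otimes Mf\simeq(\mathbb Z/p^r)[X]$$
of $\mathbb E_n$-algebras over $H\mathbb Z/p^r$. It is natural and compatible with lowering $r$.

**(T3)** Let $C$ be a connective $\mathbb E_1$-algebra over $H\Lambda$ with $\pi_0C=\Lambda$. Then $\operatorname{Bar}C=H\Lambda\otimes_CH\Lambda$ is naturally a coalgebra. For an $\mathbb E_n$-space $X$ we have $\operatorname{Bar}\Lambda[X]\simeq\Lambda[BX]$, both as coalgebras and as $\mathbb E_{n-1}$-algebras. Hence the ring $H^*(B^nX;\mathbb F_p)$ depends only on the $\mathbb E_n$-algebra $\mathbb F_p[X]$.

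**(T4)** If a map of such algebras has $m$-connective cofibre, the induced map of bar constructions has $(m+1)$-connective cofibre. This follows from the bar filtration, whose quotients are the tensor powers of the suspended augmentation ideal.

We also use Nakayama's lemma for the homotopy groups of $p$-complete spaces and spectra. Such an abelian group $A$ vanishes if $A/p=0$, and is a cyclic $\mathbb Z_p$-module if $A/p\cong\mathbb F_p$.

### 2.3. Input from $K$-theory

Write $K^*$ for $p$-complete complex $K$-theory. Chern classes lie in $H^*(-;\mathbb Z_p)$, and $ch_i$ lies in $H^{2i}(-;\mathbb Z_p)[1/p]$.

**Rezk's logarithm** [Re, Theorem 1.9]. There is a map of spectra $\ell\colon gl_1R\to L_{K(1)}\mathbb S$. Its composite with $L_{K(1)}\mathbb S\to KO_p^\wedge\to KU_p^\wedge$ is given on $\pi_0$ by
$$u\longmapsto \tfrac1p\log(u^{p-1}).$$
Consequently a pointed map $q\colon V\to B^{2m}GL_1R$ determines a class $y(q)\in\widetilde K^0(V)$ satisfying
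$$\psi^g y(q)=g^m y(q)\qquad(p\nmid g).\tag{1}$$
If $q$ sends $\iota\in\pi_{2m}V$ to $u\in\mathbb Z_p^\times$, then $\iota^*y(q)$ is $\frac1p\log(u^{p-1})$ times a Bott generator.

**Adams's integrality theorem** [Ad, Theorems 1 and 2]. We need one special case. On the $5$-connected cover $BU\langle6\rangle$ of $BU$, there are integral classes $z_0,z_1,z_2$ with rational images
$$ch_3,\qquad 2\,ch_4,\qquad 12\,ch_5,$$
whose mod $2$ reductions satisfy
$$\bar z_1=Sq^2\bar z_0,\qquad \bar z_2=Sq^4\bar z_0.\tag{2}$$
Adams's formula uses $\chi(Sq^4)=Sq^4+Sq^3Sq^1$, which agrees with $Sq^4$ on reductions of integral classes.

### 2.4. Passing to the universal cover

**Lemma 2.1.** *Let $X$ be connected and let $f\colon X\to BGL_1R$ be an $\mathbb E_n$-map, $n\ge1$. Suppose that $\pi_0Mf=\mathbb Z/p^k$ with $1\le k<\infty$, and that $\pi_iMf=0$ for $1\le i\le N$, where $1\le N\le\infty$. If $p^k=2$, assume also that $n\ge2$ and $N=\infty$. Then:*

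1. *$f$ extends to an $\mathbb E_n$-map $\hat f$ on the $p$-completion $\hat X$.*
2. *$\pi_1\hat X\cong\mathbb Z_p$, and a generator maps to a unit $u$ with $v_p(u-1)=k$.*
3. *Let $\tilde f$ be the restriction of $\hat f$ to the universal cover $\tilde X$ of $\hat X$. The truncation $M\tilde f\to H\mathbb Z_p$ is an $\mathbb E_n$-map, and its $p$-completion is an isomorphism on $\pi_i$ for $i\le N$.*

*Proof.* Let $GL_1^+R$ be the union of the components of $GL_1R$ in $1+p^k\mathbb Z_p$. By (T1), $B^nf$ lifts to $B^{n+1}GL_1^+R$. This space is $p$-complete, which proves the first assertion.

By (T2), $H_1(X;\mathbb F_p)\cong H_1(H\mathbb Z/p^k;\mathbb F_p)=\mathbb F_p$. So $\pi_1\hat X$ is a cyclic $\mathbb Z_p$-module. By (T1), a generator maps to a unit $u$ with $v_p(u-1)=k$. If $p^k\ne2$, then $u$ has infinite order, so $\pi_1\hat X\cong\mathbb Z_p$.

If $p^k=2$, extend the generator to a double loop map $\Omega^2S^3\to\hat X$. The Thom spectrum on $\Omega^2S^3$ is the free $\mathbb E_2$-algebra with a nullhomotopy of $u-1$ [AB, Theorem 4.10]. Since $u-1$ is twice a unit, this is $H\mathbb F_2$ by the Hopkins–Mahowald theorem. The map of Thom spectra is unital, hence a mod $2$ equivalence. By (T2), so is $\Omega^2S^3\to\hat X$. Again $\pi_1\hat X\cong\mathbb Z_2$.

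Finally, multiplication $S^1\times\tilde X\to\hat X$ is a mod $p$ equivalence. Put $Q=(M\tilde f)^\wedge_p$. Both $Q/p^k$ and $Mf$ are $p$-complete, so (T1) and (T2) give $Q/p^k\simeq Mf$. Thus $(\pi_iQ)/p^k=0$, and hence $\pi_iQ=0$, for $1\le i\le N$. Also $\pi_0Q=\pi_0M\tilde f=\mathbb Z_p$ by (T1). ∎

## 3. Proof of Theorem A

Suppose that $\pi_0Mf=\mathbb Z/4$ and $\pi_iMf=0$ for $1\le i\le8$. Apply Lemma 2.1, and put
$$Z=B\hat X,\qquad F=B\tilde X,\qquad q=B\hat f\colon Z\to B^2GL_1R.$$
Then $F$ is the $2$-connected cover of $Z$. A generator of $\pi_2Z\cong\mathbb Z_2$ maps to a unit $u\equiv5\pmod 8$. Let $\tau\in H^2(Z;\mathbb Z_2)\cong\mathbb Z_2$ be the dual generator, and let $t$ be its mod $2$ reduction.

In this section, cohomology has $\mathbb F_2$ coefficients unless stated otherwise. The fibre of $F\to Z$ is a $2$-complete circle, so the Gysin sequence gives
$$\ker\big(H^*(Z)\to H^*(F)\big)=tH^*(Z).\tag{3}$$

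### 3.1. The cohomology of $Z$

**Lemma 3.1.** *There are classes $a\in H^3(Z)$, $b=Sq^1a$ and $c\in H^8(Z)$ such that $a^2=b^2=0$ and $H^j(Z)$ has the following bases.*

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| basis | $t$ | $a$ | $t^2,\ b$ | $ta$ | $t^3,\ tb$ | $t^2a,\ ab$ | $t^4,\ t^2b,\ c$ | $t^3a,\ tab$ |

*Moreover $t^5,t^3b,tc$ are linearly independent in $H^{10}(Z)$. One may take for $c$ any class of $H^8(Z)$ outside $tH^6(Z)$.*

*Proof.* Let $C=H\mathbb F_2\otimes H\mathbb Z/4$. As a module over $H_*(H\mathbb Z;\mathbb F_2)$, its homotopy is free on $1$ and a class $e$ of degree $1$. The ring map to $H_*(H\mathbb F_2;\mathbb F_2)$ kills $e$ and is injective in degree $2$. So $e^2=0$, and
$$\pi_*C=E(e)\otimes\mathbb F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots],\qquad|\zeta_i|=2^i-1,$$
where $E$ denotes an exterior algebra.

Let $\mathcal H^*$ be the dual of $\pi_*\operatorname{Bar}C$. Since $C$ is an $\mathbb E_\infty$-algebra, $\mathcal H^*$ is a Hopf algebra, and the bar spectral sequence
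$$E_2=\operatorname{Ext}_{\pi_*C}(\mathbb F_2,\mathbb F_2)=\mathbb F_2[t]\otimes E(a,b_4,b_8,b_{16},\dots)\Longrightarrow\mathcal H^*$$
is one of Hopf algebras. The total degrees are $|t|=2$, $|a|=3$ and $|b_j|=j$. All the generators are primitive and have filtration $1$.

A first nonzero differential would send a generator to a primitive of filtration at least $3$, that is, to some $t^{2^j}$ with $j\ge2$. That generator would have odd degree at least $7$, and there is none. So the spectral sequence collapses.

By (T2)–(T4), the truncation $Mf\to H\mathbb Z/4$ induces a ring map $\mathcal H^*\to H^*(Z)$. This map is bijective in degrees at most $9$ and injective in degree $10$. That gives the bases and the independence, for any $b\notin\mathbb F_2t^2$ and any $c\notin tH^6(Z)$.

Next we show $a^2=0$, by an argument also used in [Ki]. In $\mathcal H^*$, the classes $t$ and $a$ are primitive for degree reasons, so $a^2$ is primitive. The reduced coproduct of $b$ is $\epsilon\, t\otimes t$ for some $\epsilon\in\mathbb F_2$. The $(2,4)$-component of the coproduct of $\alpha t^3+\beta tb$ is therefore
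$$(\alpha+\beta\epsilon)\,t\otimes t^2+\beta\, t\otimes b.$$
So $\mathcal H^6$ has no nonzero primitives, and $a^2=0$.

The cohomology suspension $\sigma\colon H^3(Z)\to H^2(\hat X)$ is injective, since $Z$ is simply connected. The Thom isomorphism exists with $\mathbb Z/4$ coefficients, so it commutes with $Sq^1$. It takes $\sigma a$ to the unique nonzero class $Sq^2\iota\in H^2(H\mathbb Z/4)$. We have $Sq^1Sq^2\iota=Sq^3\iota\ne0$, as one sees by restricting to $H\mathbb Z$. Hence $\sigma(Sq^1a)\ne0$. Since $\sigma(t^2)=0$, we may take $b=Sq^1a$. The Cartan formula then gives $b^2=Sq^2(a^2)=0$. ∎

Let $T^j\subset H^j(Z)$ be the space of mod $2$ reductions of torsion classes in $H^j(Z;\mathbb Z_2)$.

**Lemma 3.2.** *$T^{10}$ is spanned by $t^3b$ and $tc$, for a suitable choice of $c$. In particular, $t^5\notin T^{10}$.*

*Proof.* Lemma 2.1 and (T2) give a map of $\mathbb E_1$-algebras
$$(\mathbb Z/8)[\tilde X]\longrightarrow H\mathbb Z/8\otimes H\mathbb Z_2\simeq(\mathbb Z/8)[\Omega^2(S^3\langle3\rangle)]$$
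with $10$-connective cofibre. Take bar constructions. In degrees at most $9$, the spaces $F$ and $\Omega(S^3\langle3\rangle)$ then have the same cohomology with coefficients in $\mathbb Z/8$-modules, naturally in the coefficients. The latter space has integral homology $H_6=0$ and $H_7=\mathbb Z/4$. Hence
$$H^7(F;\mathbb Z/8)\to H^7(F;\mathbb F_2)\quad\text{is zero.}\tag{4}$$

Since $Sq^1(ab)=b^2=0$, the class $ab$ lifts to $H^7(Z;\mathbb Z/4)$. The Bockstein of this lift is a torsion class in $H^8(Z;\mathbb Z_2)$. Its reduction $c\in T^8$ is the obstruction to lifting further to $\mathbb Z/8$.

By (3) and Lemma 3.1, $ab$ is nonzero on $F$. By (4), $c$ is then nonzero on $F$. So $c\notin tH^6(Z)$, and $c$ is an allowed choice in Lemma 3.1.

Now $T^{10}$ contains the independent classes $t^3b$ and $tc$. The Bockstein spectral sequence gives $\dim T^{10}\le\dim H^9(Z)=2$. So these two classes span $T^{10}$. ∎

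### 3.2. A class in $K$-theory

By (1), $\psi^3y(q)=3y(q)$, so $ch_i\,y(q)=0$ for $i\ne1$. Since $u\equiv5\pmod8$, the number $\frac12\log u$ is twice a $2$-adic unit. A unit multiple $y$ of $y(q)$ therefore has
$$ch(y)=2\tau.$$
Let $L\in K^0(Z)$ be the pullback of the universal line bundle along $\tau\colon Z\to(\mathbb CP^\infty)^\wedge_2$, so that $ch(L)=e^\tau$. Put $x=L-L^{-1}-y$. Then
$$ch(x)=\frac{\tau^3}{3}+\frac{\tau^5}{60}+\cdots.\tag{5}$$

**Lemma 3.3.** *The map $x\colon Z\to BU^\wedge_2$ lifts to $BU\langle6\rangle^\wedge_2$.*

*Proof.* We must show that $c_1(x)=c_2(x)=0$. By (5), both classes are torsion. So $c_1(x)=0$.

Since $H^3(Z)=\mathbb F_2a$ and $Sq^1a=b\ne0$, the only nonzero torsion class in $H^4(Z;\mathbb Z_2)$ is the integral Bockstein of $a$. The Gysin sequence shows that $H^3(F)=\mathbb F_2a$ and that $Sq^1a$ is nonzero on $F$. Thus $\pi_3F=\mathbb Z/2$, and there is a map
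$$P=S^3\cup_2e^4\longrightarrow F\longrightarrow Z$$
on which $a$ and $b$ are nonzero. So it suffices to show that $x|_P=0$. As $L|_P$ is trivial, we need only show that $y(q)|_P=0$.

By construction, $y(q)|_P$ is the complexification of a class $w$ in the $2$-complete group $\widetilde{KO}{}^2(P)$. The restriction of $w$ to $S^3$ lies in the image of
$$\pi_1gl_1R\longrightarrow\pi_1KO_2^\wedge.$$
Multiplication by $\eta$ is injective on the target. It is zero on the source, because $J\colon O\to GL_1R$ is an infinite loop map, is onto on $\pi_1$, and $\pi_2O=0$. So the displayed map is zero.

Therefore $w$ comes from $\widetilde{KO}{}^2(S^4)=\mathbb Z/2$. Complexification kills this group, so $y(q)|_P=0$. ∎

### 3.3. The contradiction

Pull back Adams's classes along a lift of $x$. By (5), $z_1$ and $z_2-\tau^5/5$ are torsion classes. Write $z=\bar z_0\in H^6(Z)$. Reducing $z_2+\tau z_1$ modulo $2$ and using (2), we get
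$$Sq^4z+t\,Sq^2z\equiv t^5\pmod{T^{10}}.\tag{6}$$

By Lemma 3.1, $z=tv$ with $v=\alpha t^2+\beta b$. Since $Sq^1t=0$ and $b^2=0$, the Cartan formula gives
$$Sq^4z+t\,Sq^2z=(tv^2+t^2Sq^2v)+(t^3v+t^2Sq^2v)=tv^2+t^3v=\beta\,t^3b.$$
This class lies in $T^{10}$. So (6) forces $t^5\in T^{10}$, contradicting Lemma 3.2. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use the following facts about a connected $A_n$-space $X$ [St, IM].

* There are projective spaces $\Sigma X=P_1X\subset\dots\subset P_nX$.
* There is a quasifibration $X\to X^{*n}\to P_{n-1}X$, where $X^{*n}$ is the $n$-fold join. Its connecting homomorphism is split, up to sign, by the map $X\to\Omega P_{n-1}X$.
* $P_nX$ is the mapping cone of $X^{*n}\to P_{n-1}X$.
* The map $X\to\Omega P_nX$ is an $A_n$-map, and the adjoint of any $A_n$-map $X\to\Omega V$ extends over $P_nX$.
* A homotopy pullback of $A_n$-maps is an $A_n$-space, and its projections are $A_n$-maps.

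### 4.1. There is no $A_5$-structure

Suppose that $f\colon X\to BGL_1R$ is an $A_5$-map with $X$ connected and $Mf\simeq H\mathbb Z/4$. Extend its adjoint to $q\colon P_5X\to B^2GL_1R$.

We have $\pi_{j+1}P_4X\cong\pi_jX\oplus\pi_{j+1}X^{*5}$. The join $X^{*5}$ is $8$-connected. So $P_4X\to P_5X$ is $9$-connected, and it kills the second summand. Hence $X\to\Omega P_5X$ is $8$-connected.

By (T1), $Mf\to M(\Omega q)$ is $8$-connected. So $M(\Omega q)$ has $\pi_0=\mathbb Z/4$ and $\pi_i=0$ for $1\le i\le8$. This contradicts Theorem A.

### 4.2. Construction of an $A_3$-structure

Take $R=\mathbb S_{(2)}$, and write $[u]\in\pi_0gl_1R$ for the class of a unit $u$. Let $Y=S^3\langle3\rangle$, and let $g$ be the composite
$$Y\longrightarrow S^3\xrightarrow{[3]}B^3GL_1R.$$
By [Ki, §3], $M(\Omega^2g)\simeq H\mathbb Z_{(2)}$ and $\eta\cdot[5]=0$. So $[5]$ extends to a map $w\colon\mathbb CP^2\to B^2GL_1R$. Let $h\colon S^5\to\mathbb CP^2$ be the attaching map of the top cell of $\mathbb CP^3$.

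We claim that $wh\in\pi_3gl_1R$ lies in $g_*\pi_6Y$. On $\mathbb CP^3$, the operation $Sq^2$ vanishes on $H^4$ and $Sq^4$ vanishes on $H^2$. So $h$ is stably and $2$-locally an even multiple of $\nu$ on the bottom cell. Thus $wh$ is a multiple of $2\nu\cdot[5]$.

Completion does not change $\pi_3gl_1R=\mathbb Z/8$. The homomorphism $u\mapsto\nu\cdot[u]$ therefore factors through $\mathbb Z_2^\times/(\mathbb Z_2^\times)^8$, which is generated by $-1$ and $3$. Moreover $\nu\cdot[-1]=0$, because $[-1]$ is the image under $J$ of $\eta\in\pi_1ko$, and $\nu\eta=0$. Hence $wh$ is a multiple of $2\nu\cdot[3]$. The image of $\pi_6Y=\pi_6S^3$ in the stable $3$-stem is generated by $2\nu$, which proves the claim.

Choose $\theta\colon S^5\to\Omega Y$ with $(\Omega g)\theta=-wh$. Form a fibration $Z\to\mathbb CP^3$ with fibre $\Omega Y$ by gluing $D^6\times\Omega Y$ to $\mathbb CP^2\times\Omega Y$ along
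$$(s,\gamma)\longmapsto(h(s),\theta(s)\gamma),\qquad s\in S^5.$$
Consider the map $w+\Omega g\colon\mathbb CP^2\times\Omega Y\to B^2GL_1R$. By the choice of $\theta$, its pullback to $S^5\times\Omega Y$ is homotopic to $\Omega g\circ\mathrm{pr}_2$. So it extends to a map $q\colon Z\to B^2GL_1R$.

The map $S^1\to\Omega\mathbb CP^3=\Omega P_3S^1$ is an $A_3$-map. Hence
$$f\colon X=S^1\times^h_{\Omega\mathbb CP^3}\Omega Z\longrightarrow\Omega Z\xrightarrow{\Omega q}BGL_1R$$
is an $A_3$-map. As a map of spaces, $S^1\to\Omega\mathbb CP^3$ factors through $\Omega\mathbb CP^2$. So $X\simeq S^1\times\Omega^2Y$, and $f$ is the external sum of $[5]$ and $\Omega^2g$. Therefore
$$Mf\simeq R/4\otimes_RH\mathbb Z_{(2)}\simeq H\mathbb Z/4.\qquad∎$$

## 5. Proof of Theorem C

The existence statements were recalled in §1, and Theorems A and B settle $\mathbb Z/4$. For the remaining upper bounds we use two more published results.

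**Castellana–Crespo–Scherer** [CCS, Theorem 1.9, and Corollary 1.11 with its proof]. Let $W$ be a $4$-connected $p$-complete space such that $H^*(\Omega W;\mathbb F_p)$ is a finitely generated algebra. Then there is a fibration
$$K(\mathbb Z_p^r,3)\longrightarrow W\longrightarrow BG$$
with $r<\infty$, in which $BG$ is $p$-complete and $3$-connected, and $G=\Omega BG$ has finite mod $p$ cohomology.

**Anderson–Hodgkin** [AH]. The space $K(\mathbb Z,3)$ is acyclic for mod $p$ $K$-theory. Hence a map with fibre $K(\mathbb Z_p,3)$ induces an isomorphism on $K^*$.

Now let $X$ be connected, and let $f\colon X\to BGL_1R$ be an $\mathbb E_n$-map with $n\ge3$ and $Mf\simeq H\Lambda$.

If $\Lambda$ is finite, define $\hat X$ and $\tilde X$ by Lemma 2.1. If $\Lambda=\mathbb Z_p$, then $f$ lifts to $BSL_1R$ by (T1), so it extends over $\hat X$ as an $\mathbb E_n$-map. In that case $H_1(X;\mathbb F_p)=0$, so $\hat X$ is simply connected, and we put $\tilde X=\hat X$.

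In both cases $M\tilde f\to H\mathbb Z_p$ is a mod $p$ equivalence of $\mathbb E_n$-rings. Put $W=B^3\tilde X$. This space is $4$-connected and $p$-complete.

**Lemma 5.1.** *There is a fibration $K(\mathbb Z_p,3)\to W\to BG$ with $G\simeq(S^3)^\wedge_p$ as a space.*

*Proof.* By (T2), $\mathbb F_p[\tilde X]\simeq\mathbb F_p[\Omega^2(S^3\langle3\rangle)]$ as $\mathbb E_2$-algebras. So (T3) gives an isomorphism of graded rings
$$H^*(\Omega W;\mathbb F_p)\cong H^*(S^3\langle3\rangle;\mathbb F_p)=\mathbb F_p[x_{2p}]\otimes E(x_{2p+1}).\tag{7}$$
The theorem of Castellana–Crespo–Scherer therefore applies. Looping its fibration gives
$$K(\mathbb Z_p^r,2)\xrightarrow{\ i\ }\Omega W\longrightarrow G.$$
Here $r\ge1$, because the ring (7) is infinite.

The mod $p$ Serre spectral sequence has finitely many nonzero columns. So the image of $i^*$ contains the $p^m$-th powers of the $r$ polynomial generators of the cohomology of the fibre, for large $m$. By (7), this image is generated as an algebra by $i^*x_{2p}$. Hence $r=1$ and $i^*x_{2p}\ne0$.

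A generator $(S^3)^\wedge_p\to G$ of $\pi_3G=\mathbb Z_p$ induces a map of $3$-connected covers
$$\phi\colon (S^3\langle3\rangle)^\wedge_p\to\Omega W,$$
and $i$ factors through $\phi$. Thus $\phi^*x_{2p}\ne0$. This class and its Bockstein generate the mod $p$ cohomology of $S^3\langle3\rangle$. So $\phi^*$ is onto, and by (7) it is bijective. Therefore $\phi$ is an equivalence, and so is $(S^3)^\wedge_p\to G$. ∎

The Gysin sequence now gives $H^*(BG;\mathbb Z_p)=\mathbb Z_p[s]$ with $|s|=4$. Hence
$$K^0(W)\cong K^0(BG)=\mathbb Z_p[[\xi]],\qquad K^1(W)=0.\tag{8}$$
The Chern character of $BG$ embeds this ring in $\mathbb Q_p[[s]]$, with $ch(\xi)=s+\cdots$.

**Lemma 5.2.** *Let $g>1$ be an integer. If $y\in\widetilde K^0(W)$ satisfies $\psi^gy=g^2y$, then $y=0$.*

*Proof.* Work in $K^0(BG)$. Suppose $y\neq0$. Dividing by a power of $p$, we may assume that $y\not\equiv0\pmod p$. The hypothesis forces $ch(y)\in\mathbb Q_p\,s$, so $\psi^py=p^2y$. Then $y^p\equiv\psi^py\equiv0\pmod p$. This is impossible in the domain $\mathbb F_p[[\xi]]$. ∎

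Three cases remain to be excluded.

**Case 1: $\Lambda=\mathbb Z/p^k$ with $p^k\ne2$, and $n\ge3$.** The map $W\to B^3\hat X$ has fibre $K(\mathbb Z_p,3)$, so it induces an isomorphism on $K^*$. Let $q=B^3\hat f\colon B^3\hat X\to B^4GL_1R$. By (1) and Lemma 5.2, $y(q)=0$.

On a generator of $\pi_4B^3\hat X$, however, $y(q)$ takes the value $\frac1p\log(u^{p-1})$. This is nonzero, because the unit $u$ of Lemma 2.1 has infinite order. This is a contradiction.

**Case 2: $\Lambda=\mathbb Z_p$ with $p$ odd, and $n\ge3$.** Choose an integer $g>1$ that topologically generates $\mathbb Z_p^\times$. Then $L_{K(1)}\mathbb S$ is the fibre of $\psi^g-1$ on $KU^\wedge_p$. By (8) and Lemma 5.2, the composite
$$W\xrightarrow{B^3\tilde f}B^4GL_1R\xrightarrow{\ \ell\ }\Omega^\infty\Sigma^4L_{K(1)}\mathbb S\tag{9}$$
is null. We show that it is nonzero on $\pi_{2p+1}$.

By (T2), the first nonzero reduced mod $p$ homology group of $\tilde X$ is $\mathbb F_p$, in degree $2p-2$. By the Hurewicz theorem, some map $S^{2p-2}\to\tilde X$ is an isomorphism on this group. The operation $P^1$ is nonzero on the unit class of $H\mathbb Z_p$, so it is nonzero on the Thom class over this sphere. Thus $\tilde f$ is essential on $S^{2p-2}$.

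The map $\ell$ is injective on $\pi_{2p-3}gl_1R=\mathbb Z/p$. Indeed, $\ell[1+p]$ is a unit of $\pi_0L_{K(1)}\mathbb S=\mathbb Z_p$, so
$$\ell(\alpha_1\cdot[1+p])=\alpha_1\cdot\ell[1+p]\ne0.$$
Hence (9) is essential, a contradiction.

**Case 3: $n\ge4$.** Now $W$ is a loop space. By Lemma 5.1 and Anderson–Hodgkin, $K^0(W^m)$ is a power series ring over $\mathbb Z_p$ in $m$ variables. So the multiplication of $W$ defines a one-dimensional formal group law $\Phi$ over $\mathbb Z_p$.

By naturality, the series $\psi^p\xi=p^2\xi+\cdots$ is an endomorphism of $\Phi$. Over a torsion-free ring, an endomorphism is determined by its linear term. So $\psi^p\xi=[p^2]_\Phi(\xi)$.

Since $[p]_\Phi(\xi)\equiv0\pmod{(p,\xi^p)}$, we get $\psi^p\xi\equiv0\pmod{(p,\xi^{p^2})}$. This contradicts $\psi^p\xi\equiv\xi^p\pmod p$.

These cases give all the remaining upper bounds in Theorem C. ∎
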